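\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\mMIN}{\mathrm{Min}}
\newcommand{\mMAX}{\mathrm{Max}}
\newcommand{\VAL}{\mathsf{val}}
\newcommand{\UVAL}{\overline{\mathsf{val}}}
\newcommand{\LVAL}{\underline{\mathsf{val}}}
\newcommand{\CLIP}{\mathsf{clip}}
\newcommand{\DIST}{\mathsf{dist}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\opt}{opt}

\title{The Complexity of Average-Price Games\\ on Timed Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
In an average-price game two players, Min and Max, move a token forever
through the states of a priced timed automaton, and Min pays Max the
long-run average price of a transition. Jurdzi\'nski and Trivedi solved
the case in which price is time. We settle the general case for every
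number of clocks. With one clock and arbitrary integer prices the value
is rational, and comparing it with a threshold is EXPTIME-complete. With
two or more clocks this problem is $\Pi^0_1$-complete, and hence
undecidable, even if the price is just the time spent in a given set of
locations. For any number of clocks the games are determined and their
values can be approximated in exponential time. Decidability was
previously known for one clock with price rates $0$ and $1$, and
undecidability for three clocks. Our lower bound also shows that
one-clock reachability-price games, known to be PSPACE-hard, are
EXPTIME-complete.
\end{abstract}

\section{Introduction}

A controller for a real-time system must react to an environment that it
cannot predict, and it is often meant to run indefinitely. Its quality is
then measured by what it consumes in the long run. A heating controller,
for example, uses energy at a rate that depends on its mode, and pays a
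fixed amount for each switch. Timed automata~\cite{AD94} with prices on
locations and actions are a standard model of such systems. Finding the
best controller amounts to solving a zero-sum game on the automaton, in
which the payoff is the average price of a transition. In this paper we
determine how hard these \emph{average-price games} are for each number
of clocks.

\smallskip\noindent{\bf Related Work.}
Bouyer, Brinksma and Larsen~\cite{BBL08} solved the one-player problem
and left games open. Jurdzi\'nski and Trivedi~\cite{JT09} treated
\emph{average-time games}, in which the price of a transition is its
duration. They proved that these games are determined, and
EXPTIME-complete for two or more clocks. For general prices, Brenguier,
Cassez and Raskin~\cite{BCR14} proved undecidability with five clocks,
for averages per time unit. The best results we know of are due to Guha,
Jurdzi\'nski, Krishna and Trivedi~\cite{GJKT16}: with price rates in
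$\{0,1\}$, the games are decidable for one clock and undecidable for
three. This leaves open one clock with arbitrary rates, and two clocks.

More is known about reachability-price games, in which Min must reach a
goal cheaply. With one clock they are decidable~\cite{BLMR06}, also for
negative prices~\cite{MPR22}. For non-negative prices Hansen,
Ibsen-Jensen and Miltersen~\cite{HIM13} gave an exponential-time
algorithm, while Fearnley, Ibsen-Jensen and Savani~\cite{FIS20} proved
PSPACE-hardness, with a matching upper bound for acyclic games. For two
clocks Guilmant, Ouaknine and Vialard proved undecidability, using many
different rates (see~\cite{GOVW}). In general the value of a
reachability-price game cannot even be approximated~\cite{GO24}.

\smallskip\noindent{\bf Our Contributions.}
We extend the determinacy theorem of~\cite{JT09} to arbitrary prices, and
we give matching upper and lower bounds for the decision problem
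(Theorem~\ref{thm:main}). It is EXPTIME-complete for one clock, and
$\Pi^0_1$-complete for two or more. The latter holds with rates in
$\{0,1\}$ and no action prices, so two-clock average-time games become
undecidable as soon as time may be left uncounted in some locations. Both
results carry over to the price-per-reward payoffs of~\cite{BBL08}. Our
one-clock lower bound also closes the gap between~\cite{HIM13}
and~\cite{FIS20}. It uses six different rates, and we have not tried to
minimise this number.

Several ingredients come from earlier work. Refined regions were used to
approximate reachability prices in~\cite{BJM15}. The sweep in our
one-clock algorithm, and the way we count its steps, are adapted
from~\cite{HIM13}. The one-clock lower bound starts from a problem of
Balaji et al.~\cite{BKNPS19}, and it uses sawtooth functions like those
of~\cite{FIS20}. Its new ingredient is a cycle that stores a real vector
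and updates it once per tooth. The two-clock reduction follows the
simulate-and-punish scheme of~\cite{BBM06}. From~\cite{GOVW} it takes the
encoding of both counters in one clock, the form of the zero tests, and
the idea of discouraging Max from waiting by a lower rate. Its new
ingredient is a bidding step that multiplies by fractions using only the
rates $0$ and $1$.

\smallskip\noindent{\bf Organisation of the Paper.}
Section~\ref{sec:finite} recalls games on finite graphs.
Section~\ref{sec:games} defines the timed games and states the main
theorem. Section~\ref{sec:abstraction} proves determinacy and
approximability, and Section~\ref{sec:one} gives the algorithm for one
clock. Section~\ref{sec:complexity} contains the lower bounds and two
corollaries. Four propositions are proved in the appendix.

\smallskip\noindent{\bf Notations.}
Numbers are encoded in binary. \emph{Exponential} means at most
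$2^{p(n)}$, where $p$ is a fixed polynomial and $n$ is the size of the
input. Vectors are ordered coordinatewise, and $\|\cdot\|$ is the maximum
norm. The symbol $\opt$ stands for $\inf$ when Min is to move and for
$\sup$ when Max is. We write $\Pi^0_1$ for the class of complements of
recursively enumerable sets.

\section{Average-Price Games on Finite Graphs}
\label{sec:finite}

Consider a finite directed graph, possibly with parallel edges, in which
every edge has an integer price, and every vertex has an outgoing edge
and belongs to Min or to Max. The owner of the current vertex chooses the
next edge. A strategy is \emph{positional} if its choice depends only on
the current vertex.

\begin{theorem}[\cite{EM79,ZP96}]
\label{thm:finite}
There are rational numbers $\VAL(v)$ and a positional strategy for each
player such that, from every vertex $v$, Min's strategy keeps the upper
limit of the average price at most $\VAL(v)$, and Max's strategy keeps
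the lower limit at least $\VAL(v)$. The numbers $\VAL(v)$ can be computed
in time polynomial in the size of the graph and the largest absolute
value of a price.
\end{theorem}

\section{Average-Price Games on Timed Automata}
\label{sec:games}

\subsection{Priced Timed Automata}

We use the bounded timed automata of~\cite{JT09}, with prices added. Let
$L$ and $C$ be finite sets of \emph{locations} and \emph{clocks}, and let
$k$ be a positive integer. A \emph{configuration} is a pair
$s=(\ell,\nu)$ with $\ell\in L$ and $\nu:C\to[0,k]$. We write $s(c)$ for
$\nu(c)$, and $s+t$ for the result of adding $t$ to every clock. A
\emph{zone} is a set of configurations that is described, for each
location, by a conjunction of constraints $c\bowtie i$ and
$c-c'\bowtie i$. Here $c,c'\in C$, $i\in\{0,\dots,k\}$, and
${\bowtie}\in\{<,\le,=,\ge,>\}$.

A \emph{priced timed automaton} $\Tt$ consists of $L$, $C$ and $k$
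together with:
\begin{itemize}
\item a zone $S$ of \emph{states} and a finite set $A$ of \emph{actions};
\item for each action $a$, a zone $E(a)$ in which it is enabled and a set
  $\varrho(a)$ of clocks that it resets;
\item a target function $\delta:L\times A\to L$;
\item \emph{rates} $r:L\to\Int$ and \emph{action prices}
  $w:L\times A\to\Int$.
\end{itemize}
Taking $a$ at $s=(\ell,\nu)$ changes the location to $\delta(\ell,a)$ and
sets the clocks in $\varrho(a)$ to zero. We say that $a$ \emph{can be
taken} at $s\in S$ if $s\in E(a)$ and the result is in $S$. A
\emph{transition} from $s\in S$ is a pair $(t,a)$ such that $t\ge0$,
$s+t\in S$, and $a$ can be taken at $s+t$. As zones are convex, the
automaton stays in $S$ during the delay. The \emph{price} of the
transition is
\[
\pi(s,t,a)=r(\ell)\cdot t+w(\ell,a).
\]
We assume that every state has a transition. We put
$\rho=\max_\ell|r(\ell)|$ and $W=\rho k+\max_{\ell,a}|w(\ell,a)|$, so
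that $|\pi|\le W$.

\subsection{Strategies}

An \emph{average-price game} $\Gamma$ is a priced timed automaton whose
locations are partitioned between Min and Max. A \emph{run} is a sequence
of consecutive transitions. A \emph{strategy} of a player selects a
transition after each finite run that ends in one of that player's
locations. A state $s$, a strategy $\mu$ of Min and a strategy $\chi$ of
Max determine an infinite run. We write $P_n(s,\mu,\chi)$ for the total
price of its first $n$ transitions.

\subsection{Value of Average-Price Game}

The \emph{upper} and \emph{lower values} of a state $s$ are
\[
\UVAL(s)=\inf_\mu\sup_\chi\limsup_{n\to\infty}\frac{P_n(s,\mu,\chi)}{n},
\qquad
\LVAL(s)=\sup_\chi\inf_\mu\liminf_{n\to\infty}\frac{P_n(s,\mu,\chi)}{n}.
\]
Clearly $\LVAL\le\UVAL$. If they coincide then the game is
\emph{determined}, and we write $\VAL$ for both. Average-time games are
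the case $r\equiv1$, $w\equiv0$. The \emph{decision problem} asks, given
$\Gamma$, a state $s$ with rational clock values and a rational $B$,
whether $\VAL(s)\le B$.

\begin{theorem}[Main Theorem]
\label{thm:main}
Average-price games on priced timed automata are determined, and their
values can be approximated in exponential time. Moreover:
\begin{enumerate}
\item With one clock the value is rational and computable in exponential
  time, and the decision problem is EXPTIME-complete.
\item With two or more clocks the decision problem is
  $\Pi^0_1$-complete. It is already $\Pi^0_1$-hard for two clocks, rates
  in $\{0,1\}$, $w\equiv0$ and $B=1$.
\end{enumerate}
\end{theorem}

This follows from Theorems~\ref{thm:approx}, \ref{thm:upper},
\ref{thm:hard} and~\ref{thm:undec}.

\section{Abstractions of Priced Timed Automata}
\label{sec:abstraction}

Let $N$ be a positive integer. Two states are in the same
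\emph{$N$-region} if they have the same location and satisfy the same
constraints $c\bowtie i/N$ and $c-c'\bowtie i/N$, for all integers $i$.
These are the regions of~\cite{AD94} after rescaling time, and their
number is exponential in the size of $\Tt$ and $\log N$. They have the
usual bisimulation property: if some state of $R$ can wait until it is in
$R''$ and then take $a$ to enter $R'$, then so can every state of $R$.

Fix a clock $c$. The integer $f(R)=\lfloor N s(c)\rfloor$ is the same for
all $s\in R$.

\begin{definition}[Refined Region Game]
The finite game $\Gamma_N$ has the $N$-regions as vertices, owned as
their locations are. For all $R,R'',a,R'$ as above it has an edge from
$R$ to $R'$ of price $r(\ell)\cdot(f(R'')-f(R))/N+w(\ell,a)$, where
$\ell$ is the location of $R$. We write $\VAL_N(s)$ for its value at the
$N$-region of $s$.
\end{definition}

\begin{theorem}[Determinacy]
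\label{thm:approx}
Every average-price game is determined, and
$|\VAL(s)-\VAL_N(s)|\le\rho/N$ for all $s$ and $N$. Hence $\VAL(s)$ can
be approximated within $\eps$ in time exponential in the size of the
input and $\log(1/\eps)$, and the decision problem is in $\Pi^0_1$.
\end{theorem}

\begin{proof}
The delay of a transition is $t=(s+t)(c)-s(c)$. So its price differs by
at most $\rho/N$ from that of the corresponding edge of $\Gamma_N$. By
the bisimulation property, Min can play in $\Gamma$ so that the sequence
of edges follows her strategy from Theorem~\ref{thm:finite}. This gives
$\UVAL(s)\le\VAL_N(s)+\rho/N$, and in the same way
$\LVAL(s)\ge\VAL_N(s)-\rho/N$. As $N$ is arbitrary, the game is
determined. Theorem~\ref{thm:finite}, applied to $\Gamma_N$ with prices
multiplied by $N$, gives the time bound. Finally, $\VAL(s)\le B$ if and
only if $\VAL_N(s)\le B+\rho/N$ for all $N$. \qed
\end{proof}

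\section{Average-Price Games on One-Clock Automata}
\label{sec:one}

In this section the automaton has one clock and $n$ locations, and $s_0$
is a state with a rational clock value. Let $0=c_0<\dots<c_m=k$ consist
of $0$, $k$, the constants in the clock constraints, and the clock value
of $s_0$. A \emph{cell} is a point $\{c_j\}$ or an open interval
$(c_j,c_{j+1})$. Whether $(\ell,x)$ is a state, and which actions can be
taken there, depend only on $\ell$ and the cell of $x$.

To compare the value with a number $\lambda$, we subtract $\lambda$ from
every price and look for a potential function. Truncating the potential
keeps it finite for every $\lambda$. Cutting the game at the resets then
turns the search into a monotone fixed-point problem in at most $n$
dimensions.

\subsection{Truncated Optimality Equations}

Put
\[
G=2W+4,\qquad M=n\rho k+\big(n(2m+1)+1\big)\cdot G,
\]
and let $\CLIP(u)=\max\{-M,\min\{M,u\}\}$. Let $L_0$ be the set of
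locations $\ell$ with $(\ell,0)\in S$. We call $\lambda$ \emph{generic}
if $|\lambda|\le W+1$ and $\lambda$ is not a fraction with denominator at
most $n$. For $z\in[-M,M]^{L_0}$ consider the following equations in an
unknown function $U:S\to\Real$:
\begin{equation}
\label{eq:opt}
U(s)=\opt_{(t,a)}\left(\pi(s,t,a)-\lambda+
\begin{cases}
z(\ell') & \text{if $a$ resets the clock}\\
\CLIP(U(s')) & \text{otherwise}
\end{cases}\right).
\end{equation}
Here $(t,a)$ ranges over the transitions from $s$, the resulting state is
$s'$, and $\ell'$ is its location.

\begin{proposition}
\label{prop:sweep}
For all generic $\lambda$ and all $z\in[-M,M]^{L_0}$, the
equations~\eqref{eq:opt} have a solution $U_{\lambda,z}$ with the
following properties.
\begin{enumerate}
\item Each function $U_{\lambda,z}(\ell,\cdot)$ is $\rho$-Lipschitz on
  each cell.
\item If $z\le z'$ then $U_{\lambda,z}\le U_{\lambda,z'}$.
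\item An algorithm computes the numbers $U_{\lambda,z}(\ell,c_j)$ from
  $\lambda$, $z$ and constants of polynomial length in exponentially many
  operations. Each is an addition, a comparison, or a multiplication or
  division by an integer of polynomial length.
\end{enumerate}
\end{proposition}

Define a monotone map $F_\lambda$ of $[-M,M]^{L_0}$ to itself by
$F_\lambda(z)(\ell)=\CLIP(U_{\lambda,z}(\ell,0))$. Any approximate fixed
point of $F_\lambda$ tells us on which side of $\lambda$ the value lies,
up to a small error.

\begin{lemma}
\label{lem:gap}
Let $\lambda$ be generic and let $\|F_\lambda(z)-z\|\le\eps\le1$. If
$U_{\lambda,z}(s_0)\le0$ then $\VAL(s_0)\le\lambda+\eps$. If
$U_{\lambda,z}(s_0)\ge0$ then $\VAL(s_0)\ge\lambda-\eps$.
\end{lemma}

\begin{proof}
We prove the first claim; the second is symmetric. Let
$V=\CLIP\circ U_{\lambda,z}$. By the Lipschitz property, the range of $V$
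is covered by at most $n(2m+1)$ closed intervals of total length at most
$n\rho k$. By the choice of $M$, it misses some interval
$(g,g+G)\subseteq(0,M)$. Call a state $s$ \emph{low} if $V(s)\le g$. The
state $s_0$ is low.

Let $0<\eps'\le1$, and let $s$ be low. Then $V(s)<M$, and so
$U_{\lambda,z}(s)\le V(s)$. By~\eqref{eq:opt}, the inequality
\[
\pi(s,t,a)-\lambda+V(s')\le V(s)+\eps+\eps'
\]
holds for some transition if $s$ belongs to Min, and for every transition
if $s$ belongs to Max. It implies $V(s')\le g+2W+3<g+G$, so $s'$ is low
as well. Thus Min can make the inequality hold at every step. We sum it
along the run and use $|V|\le M$ to get
$\VAL(s_0)\le\lambda+\eps+\eps'$. \qed
\end{proof}

\subsection{Computing the Value}

\begin{lemma}
\label{lem:rational}
The number $\VAL(s_0)$ is a fraction of exponential bit length.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of pairs $(\lambda,z)$ such that $\lambda$ is
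generic, $F_\lambda(z)=z$, and $U_{\lambda,z}(s_0)\le0$. By
Lemma~\ref{lem:gap}, every such pair has $\lambda\ge\VAL(s_0)$.
Conversely, let $\lambda>\VAL(s_0)$ be generic. By the Knaster--Tarski
theorem $F_\lambda$ has a fixed point $z$, and by Lemma~\ref{lem:gap} we
have $U_{\lambda,z}(s_0)<0$. Since $|\VAL(s_0)|\le W$, it follows that
$\VAL(s_0)$ is the infimum of $\lambda$ over $\mathcal P$.

Fix the outcomes of all comparisons made by the algorithm of
Proposition~\ref{prop:sweep}. Every number that it computes is then an
affine function of $(\lambda,z)$. The coefficients have exponential bit
length, because each operation adds polynomially many bits to a common
denominator and to the magnitudes. The generic numbers form a finite
union of intervals whose endpoints have polynomial length. So
$\mathcal P$ is a finite union of bounded sets, each defined by strict
and non-strict linear inequalities with coefficients of exponential
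length. The infimum is attained at a vertex of the closure of one of
these sets. This vertex is the solution of a system of at most $n+1$
linear equations, and Cramer's rule gives the bound. \qed
\end{proof}

\begin{theorem}
\label{thm:upper}
The value of a one-clock average-price game at a state with a rational
clock value can be computed in exponential time.
\end{theorem}

\begin{proof}
Let $Q\ge n$ be the bound on the denominator of $\VAL(s_0)$ given by
Lemma~\ref{lem:rational}. Let $\eps$ be the largest power of two below
$1/(4Q^2)$. Then $\log(1/\eps)$ is exponential, and all odd multiples of
$\eps$ in $[-W-1,W+1]$ are generic.

Let $\lambda$ be such a multiple. Rounding $F_\lambda$ down to multiples
of $\eps$ gives a monotone map $f$ of a grid to itself. The grid has side
$D=2M/\eps$ and dimension at most $n$. Nested binary
search~\cite{DQY11,EPRY20} finds a fixed point of $f$ with at most
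$(\log_2D+2)^n$ evaluations. (Set the last coordinate to its middle
value, and recursively find a point $z$ whose other coordinates are fixed
by $f$. If $f(z)\ne z$, continue in the box above or below $f(z)$,
according to whether $f(z)\ge z$ or $f(z)\le z$.) The number of
evaluations is exponential, and each takes exponential time.

By Lemma~\ref{lem:gap}, the fixed point certifies that
$\VAL(s_0)\le\lambda+\eps$ or that $\VAL(s_0)\ge\lambda-\eps$. Binary
search on $\lambda$ therefore confines $\VAL(s_0)$ to an interval of
length $4\eps<1/Q^2$. This interval contains only one fraction with
denominator at most $Q$, and we find it by continued fractions. \qed
\end{proof}

\section{Complexity}
\label{sec:complexity}

\subsection{One Clock}

We reduce from the following problem, which is a normal form of the
powering problem for straight-line programs~\cite{BKNPS19}.

\begin{proposition}
\label{prop:powering}
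The following problem is EXPTIME-hard. The input is a rational vector
$y^0\in[-1,1]^m$, a number $N$ in binary, and a map
$\Phi:\Real^m\to\Real^m$ of the form
\[
\Phi(y)_i=\tfrac14\big(g_i(y)+h_i(y)\big),
\]
where each $g_i$ and each $h_i$ is the minimum or the maximum of a
non-empty set of coordinates. The question is whether
$\Phi^N(y^0)_1\le0$.
\end{proposition}

Given an instance, we build a game with one clock $x\in[0,T]$, where
$T=36N+20$. A \emph{round} starts in an initial location $\ell_0$ with
$x=0$ and lasts until the next reset. We write $V(\ell,x)$ for the
optimal price of completing the round; it is defined in
Lemma~\ref{lem:round} below, where we show that it is $5$-Lipschitz in
$x$. The game is built from three kinds of locations.

\subsubsection{Terminals and Gates.}
A \emph{terminal} has a rate $r\in\{\pm3,\pm5\}$ and one action, of some
price $p$. This action is enabled only at $x=T$, resets the clock, and
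leads to $\ell_0$. So $V$ is $r(T-x)+p$ at a terminal. All other actions
of the game are always enabled and reset nothing.

A \emph{gate} is a location of Min with rate $5$, or a location of Max
with rate $-5$. By the Lipschitz property its owner gains nothing by
waiting. So $V$ at a gate is the minimum, respectively the maximum, over
its actions, of the action price plus $V$ at the target.

Let $\DIST(u)$ be the distance from $u$ to $36\Int$. Acyclic networks of
polynomially many terminals and gates realise the functions
\begin{align*}
P_X(x)&=2-5\,\DIST(x-24), & P_Y(x)&=5-5\,\DIST(x-1),\\
P_Z(x)&=3\,\DIST(x-1)-3, & D_i(x)&=y^0_i-4+5(x-T).
\end{align*}
For $D_i$ one terminal suffices. For the others, let
$\varphi\in\{1,24\}$, and choose $q=O(\log T)$ such that
$|x-\varphi|\le36\cdot2^q$ on $[0,T]$. Put $f_q=x-\varphi$, and
$f_{j-1}=|f_j|-36\cdot2^{j-1}$ for $j=q,\dots,0$. For $j\ge0$ we have
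$|f_j|\le36\cdot2^j$ and $\DIST(f_j)=\DIST(x-\varphi)$. Hence
$\DIST(x-\varphi)=18-|f_{-1}|$. For $\kappa\in\{3,5\}$, terminals realise
$\pm\kappa f_q$, and two gates produce $\pm\kappa|f_j|$, plus any given
constants, from $\pm\kappa f_j$.

\subsubsection{Memory Locations.}
For each $i\le m$ there are a location $X_i$ of Max with rate $-1$, a
location $Y_i$ of Max with rate $-3$, and a location $Z_i$ of Min with
rate $1$. We write $X_i(x)$ for $V(X_i,x)$, and so on, and $X(x)$ for the
vector of all $X_i(x)$. We connect these locations through gates so that,
with $x'$ ranging over $[x,T]$,
\begin{align}
X_i(x)&=\sup_{x'}\Big[-(x'-x)+\max\big\{D_i(x'),\notag\\
&\qquad\qquad\quad
\min\{P_X(x'),\ 36+Y_i(x'),\ -12+Z_i(x')\}\big\}\Big],\label{eq:X}\\
Y_i(x)&=\sup_{x'}\Big[-3(x'-x)+\min\{P_Y(x'),\ 24+g_i(X(x'))\}\Big],
\label{eq:Y}\\
Z_i(x)&=\inf_{x'}\Big[(x'-x)+\max\{P_Z(x'),\ 24+h_i(X(x'))\}\Big].
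\label{eq:Z}
\end{align}
The maximum in~\eqref{eq:X} is the choice between two actions of $X_i$.
Each other minimum and maximum, and each $g_i$ and $h_i$, is one gate.
The constants $36$, $-12$ and $24$ are action prices. Finally, $\ell_0$
is a gate with a single action, which has price $24$ and leads to $X_1$.
To make the action prices integers, multiply them and $T$ by a common
denominator. This only rescales the prices of runs, so we ignore it.

\begin{lemma}
\label{lem:round}
There is a constant $K>0$ such that every run of $n$ transitions within a
round has price at least $2n-K$. Let $V_n(\ell,x)$ be the value of the
game in which Min must complete the round within $n$ transitions, and
otherwise pays $+\infty$. Then $V=\lim_nV_n$ exists and is $5$-Lipschitz
in $x$. It satisfies the optimality equations
$V(s)=\opt\,(\pi(s,t,a)+V(s'))$, with the term $V(s')$ omitted for
resetting actions.
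\end{lemma}

\begin{proof}
A path from one of the locations $X_i$ to the next has five actions, of
total price $60$ or $12$. Every cycle within a round is made of such
paths, and the delays contribute at least $-5T$. This gives $K$.

The functions $V_n$ do not increase with $n$, and they are at least $-K$.
They are finite for large $n$, because every cycle contains a gate at
which Min can leave for $P_X$. All rates lie in $[-5,5]$, so by induction
each $V_n(\ell,\cdot)$ is either identically $+\infty$ or $5$-Lipschitz.
Hence the convergence is uniform, and the recurrence for $V_n$ passes to
the limit. \qed
\end{proof}

The sawtooth functions make the players wait until $x$ is close to a
prescribed residue modulo $36$. The locations $Y_i$ and $Z_i$ turn the
numbers $g_i$ and $h_i$ into lines of different slopes, and in $X_i$ Max
waits for the point where these lines cross. In this way every $36$ time
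units apply $\Phi$ once.

\begin{proposition}
\label{prop:iterate}
If $0\le j\le N$, $|\xi|\le4$ and $36j+\xi\ge0$, then for all $i$,
\[
X_i(36j+\xi)=\Phi^{N-j}(y^0)_i+\xi-24.
\]
In particular, $V(\ell_0,0)=\Phi^N(y^0)_1$.
\end{proposition}

\begin{theorem}
\label{thm:hard}
The decision problem for one-clock average-price games is EXPTIME-hard.
\end{theorem}

\begin{proof}
Let $\gamma=V(\ell_0,0)$. By Propositions~\ref{prop:powering}
and~\ref{prop:iterate}, it suffices to show that $\VAL(\ell_0,0)\le0$ if
and only if $\gamma\le0$.

Suppose that $\gamma\le0$, and let $\eps>0$. Min can ensure that
$\pi(s,t,a)+V(s')\le V(s)+\eps$ at every step. For resets this holds
because $V(s')=\gamma\le0$. As $V$ is bounded, the upper limit of the
average price is at most $\eps$.

Suppose that $\gamma>0$. Let Max follow the optimality equations, with
errors that sum to at most $\gamma/2$ in each round. A completed round of
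$n$ transitions then has price at least $\max\{\gamma/2,\,2n-K\}$. This
is at least $\theta n$, where $\theta=\min\{1,\gamma/(2K)\}$. An
unfinished round of $n$ transitions has price at least $\theta n-K$.
Hence $\VAL(\ell_0,0)\ge\theta>0$. \qed
\end{proof}

\subsection{Two Clocks}

We describe the reduction in a small programming language, and then
compile it into a timed automaton.

\begin{definition}[Register Programs]
A \emph{register program} is a finite flow graph that acts on a register
$a\in[0,3]$, initially $a=1$. It has four kinds of instructions.
\begin{itemize}
\item \emph{Pay $ia+j$}, where $i,j\in\Int$: Min pays this amount to Max.
\item \emph{Choose}: a given player selects one of finitely many
  successors.
\item \emph{Bid}: Min selects $d\in[0,3]$ and pays $d$. Then Max selects
  $b\in[d,3]$ and one of two successors. At the successor \emph{keep} the
  register is unchanged. At the successor \emph{take} it is set to $b$.
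\item \emph{Restart}: the register is set to $1$, and control returns to
  the first instruction.
\end{itemize}
\end{definition}

\begin{proposition}
\label{prop:compile}
Every register program can be compiled into an average-price game with
two clocks, rates in $\{0,1\}$ and $w\equiv0$, in which the players have
exactly the choices that they have in the program. Each instruction takes
a bounded number of transitions and at least three time units. The amount
paid in it equals the total price of these transitions minus their
number.
\end{proposition}

\subsubsection{Counter Machines as Multiplication Games.}
A \emph{multiplication game} is played on a finite graph. Its positions
are pairs $(q,\alpha)$ of a node and a positive rational, and initially
$\alpha=1$. A node is a choice of Min, a choice of Max, a multiplication
of $\alpha$ by some $\gamma\in\{2,3,\frac12,\frac13\}$, or one of the
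final nodes \emph{accept} and \emph{halt}. Max wins as soon as
$\alpha>1$, or \emph{halt} is reached, or \emph{accept} is reached with
$\alpha\ne1$. Min wins all other plays, including the infinite ones.

\begin{lemma}
\label{lem:mult}
From a deterministic two-counter machine one can construct a
multiplication game with the following property. If the machine does not
halt from zero counters, then Min wins. If it halts, then Max can win
within a bounded number of moves.
\end{lemma}

\begin{proof}
Encode counters $c_1,c_2$ by $\alpha=p_1^{-c_1}p_2^{-c_2}$, where $p_1=2$
and $p_2=3$. An increment of $c_i$ multiplies by $1/p_i$, and the halting
instruction leads to \emph{halt}. An instruction that tests $c_i$, and
decrements it if it is positive, starts with a claim by Min about whether
$c_i=0$.

If she claims that $c_i=0$, then Max may go on or challenge her. In the
challenge Min repeatedly chooses between going to \emph{accept} and
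multiplying by $p_{3-i}$. If she claims that $c_i>0$, then $\alpha$ is
multiplied by $p_i$, and again Max may go on or challenge her. In this
challenge Min repeatedly chooses between going to \emph{accept},
multiplying by $2$, and multiplying by $3$.

Min can reach \emph{accept} with $\alpha=1$ in a challenge exactly when
her claim was true. She cannot prolong a challenge forever, as $\alpha$
would exceed $1$. So if the machine does not halt, she wins by making
true claims. If it halts, Max wins in finitely many moves by challenging
the first false claim. K\"onig's lemma bounds the number of moves. \qed
\end{proof}

\subsubsection{Multiplication Games as Register Programs.}
We first show how to pay a fractional multiple of the register. Let
$\theta=i+p/6$, with $i\in\Int$ and $p\in\{0,\dots,5\}$. The fragment
$\mathsf{finish}(\theta)$ pays $(i+p)a$ and then bids. After \emph{keep}
it pays $-pa$ and restarts. After \emph{take} it pays $-6$ times the new
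register and restarts. The total paid is $ia+d$ in the first case and
$ia+pa+d-6b$ in the second. The best that Max can do is
\[
ia+\max\{d,\ pa-5d\}.
\]
This is at least $\theta a$, with equality for $d=pa/6$. So each player
can guarantee $\theta a$.

The program has a block for every node $q$ of the multiplication game,
and it starts with the block of the initial node. In each block, Max
first chooses whether to restart, to pay $a-1$ and restart, or to go on.
Then Min chooses whether to pay $1$ and restart, or to go on. As always,
all payments are made by Min. The rest of the block depends on $q$.
\begin{itemize}
\item At a choice node, its owner chooses the next block.
\item At \emph{accept}, pay $1-a$ and restart. At \emph{halt}, pay $1$
  and restart.
\item At a multiplication by $\gamma$, pay $6\gamma a$ and bid. After
  \emph{keep}, run $\mathsf{finish}(-7\gamma)$. After \emph{take}, pay
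  $-7$ times the new register and go to the next block.
\end{itemize}
A \emph{round} lasts until the next restart. Its \emph{balance} $e$ is
the amount paid in it so far. Suppose that a multiplication block is
entered with register $a$ and balance $e$. After \emph{keep}, each player
can guarantee that the round ends with balance
\begin{equation}
\label{eq:keep}
e+d-\gamma a.
\end{equation}
After \emph{take}, the next block is entered with register $b$ and
balance
\begin{equation}
\label{eq:take}
e'=e-6(d-\gamma a)-7(b-d).
\end{equation}
Thus Max can punish any bid other than $\gamma a$. He can also disturb
the register by choosing $b>d$, but this lowers the balance.

\begin{lemma}
\label{lem:min}
If Min wins the multiplication game, then she can ensure that every
completed round has balance at most $0$, and that $e\le0$ at the start of
every block.
\end{lemma}

\begin{proof}
Min follows a play of the multiplication game that stays in her winning
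positions $(q,\alpha)$, so $\alpha\le1$. At the start of each block she
maintains
\[
e+3|a-\alpha|\le0.
\]
This is true at the start of a round. If Max ends the round at the start
of a block, the balance is at most $e+|a-\alpha|\le0$. If he goes on and
$e\le-1$, then Min pays $1$ and restarts. So assume that $-1<e\le0$.
Choice nodes preserve the invariant, and \emph{halt} is not reached. At
\emph{accept} we have $\alpha=1$, so that $e+1-a\le0$.

At a multiplication by $\gamma$, Min bids $d=\gamma a-e\ge0$. Then
\[
|d-\gamma\alpha|\le3|a-\alpha|-e\le-2e<2.
\]
The next position is winning for her, so $\gamma\alpha\le1$ and the bid
is below $3$. The balance~\eqref{eq:keep} is $0$. In~\eqref{eq:take} we
get $e'=7e-7(b-d)$, and hence
$3|b-\gamma\alpha|\le3(b-d)-6e\le-e'$. This is the invariant for the next
block. \qed
\end{proof}

\begin{lemma}
\label{lem:max}
Suppose that Max can win from $(q,\alpha)$ within a bounded number of
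moves. Then there is $\eta>0$ such that, whenever the block of $q$ is
entered with $e\ge-\eta$ and $|a-\alpha|\le\eta$, Max can force the round
to end within a bounded number of instructions with balance at least
$\eta$.
\end{lemma}

\begin{proof}
If $\eta$ has this property then so has every smaller positive number. We
always take $\eta\le1/2$, which covers the cases in which Min pays $1$
and restarts, including \emph{halt}. We use induction on the number of
moves that Max needs.

If $\alpha>1$, then Max makes Min pay $a-1$. The balance is at least
$\alpha-1-2\eta$, which suffices for small $\eta$. At \emph{accept} with
$\alpha<1$, the balance is at least $1-\alpha-2\eta$. At a choice node,
take the least $\eta$ among the successors that are relevant to Max's
strategy.

At a multiplication by $\gamma$, let $\eta'$ be the number for the next
position, and put $\eta=\eta'/13$. Let Min bid $d$, and let
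$\Delta=d-\gamma a$. Max selects $b=d$. If $\Delta\ge2\eta$ he chooses
\emph{keep}, and~\eqref{eq:keep} is at least $\eta$. Otherwise he chooses
\emph{take}, so that $e'=e-6\Delta$. If $\Delta\le-2\eta$, then
$e'\ge11\eta$ and he restarts at once. If $|\Delta|<2\eta$, then
$e'\ge-13\eta=-\eta'$ and $|b-\gamma\alpha|\le2\eta+3\eta\le\eta'$, so
the induction hypothesis applies. \qed
\end{proof}

\begin{theorem}
\label{thm:undec}
Deciding whether $\VAL(s)\le1$ is $\Pi^0_1$-hard for average-price games
with two clocks, rates in $\{0,1\}$ and $w\equiv0$.
\end{theorem}

\begin{proof}
Non-halting of two-counter machines is $\Pi^0_1$-complete~\cite{Min67}.
Given a machine, form the multiplication game, its register program and
the compiled game, with initial state $s$. By
Proposition~\ref{prop:compile}, the amount paid by the program during the
first $n$ transitions differs from $P_n-n$ by a bounded quantity.

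If the machine does not halt, then by Lemmas~\ref{lem:mult}
and~\ref{lem:min} Min keeps $P_n-n$ bounded from above, so $\VAL(s)\le1$.
If it halts, then by Lemmas~\ref{lem:mult} and~\ref{lem:max} there are
$\eta>0$ and $H$ such that Max ends every round within $H$ transitions
with balance at least $\eta$. Hence $\VAL(s)\ge1+\eta/H$. \qed
\end{proof}

\begin{remark}
The problem in~\cite{GJKT16} has a strict inequality, and it too is
undecidable for these games. Exchange the players in the program and
negate all payments. Appendix~\ref{app:compile} shows that the resulting
bids can be compiled as well. We then have $\VAL(s)<1$ exactly when the
machine halts.
\end{remark}

\subsection{Other Payoffs}

In a \emph{reachability-price game} Min pays the total price accumulated
until a goal location is reached, and $+\infty$ if it never is. A
one-clock game is \emph{simple} if its prices are non-negative, its clock
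ranges over $[0,1]$ and is never reset, and all its actions are always
enabled.

\begin{corollary}
Deciding whether the value of a one-clock reachability-price game with
non-negative prices is at most a given rational is EXPTIME-complete.
Hardness holds already for simple games.
\end{corollary}

\begin{proof}
The upper bound is from~\cite{HIM13}. For the lower bound, take the game
of Theorem~\ref{thm:hard}, and let the terminals lead to a goal without a
reset. The value is $V(\ell_0,0)$: Min can secure each $V_n(\ell_0,0)$,
and Max can follow the optimality equations with summable errors.

Add $5$ to every rate. This makes the rates non-negative and adds $5T$ to
the price of every run that reaches the goal. Give the terminals to Max
and drop their guards, which changes nothing because waiting until $T$ is
optimal for him. Let $p(\ell)$ be the least sum of action prices on a
path from $\ell$ to the goal. It is finite, as all cycles are positive.
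Add $p(\ell')-p(\ell)$ to the price of each action from $\ell$ to
$\ell'$. This makes the action prices non-negative and lowers the value
by $p(\ell_0)$. Finally, rescale time to $[0,1]$, multiplying the rates
by $T$. \qed
\end{proof}

Bouyer, Brinksma and Larsen~\cite{BBL08} consider a second, non-negative
price function, called the \emph{reward}. The payoff is defined as
before, with $P_n/R_n$ in place of $P_n/n$, where $R_n$ is the reward of
the first $n$ transitions. We call such a game \emph{reward-diverging} if
there are $\alpha>0$ and $\beta$ such that $R_n\ge\alpha n-\beta$ on all
runs.

\begin{corollary}
Reward-diverging price-per-reward games are determined. Their decision
problem is EXPTIME-complete for one clock. For two or more clocks it is
$\Pi^0_1$-complete, even if the reward is the elapsed time and the rates
are in $\{0,1\}$.
\end{corollary}

\begin{proof}
For a rational $B$, let $v_B$ be the value of the average-price game
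whose price is the given price minus $B$ times the reward. We have
$\alpha n-\beta\le R_n\le W'n$ for some constant $W'$. So if $v_B\le0$
then the upper value of the price-per-reward game is at most $B$, and if
$v_B>0$ then its lower value exceeds $B$. This proves determinacy, and it
reduces the decision problem to that of Theorem~\ref{thm:main}.

The one-clock lower bound is the case $R_n=n$. For two clocks, take the
game of Theorem~\ref{thm:undec} with $w\equiv-1$, elapsed time as the
reward, and $B=0$. It is reward-diverging by
Proposition~\ref{prop:compile}. \qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD94}
R.~Alur and D.~L. Dill.
A theory of timed automata.
\emph{Theoretical Computer Science}, 126(2):183--235, 1994.

\bibitem{BKNPS19}
N.~Balaji, S.~Kiefer, P.~Novotn\'y, G.~A. P\'erez, and M.~Shirmohammadi.
On the complexity of value iteration.
In \emph{ICALP}, 2019. arXiv:1807.04920.

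\bibitem{BBM06}
P.~Bouyer, T.~Brihaye, and N.~Markey.
Improved undecidability results on weighted timed automata.
\emph{Information Processing Letters}, 98(5):188--194, 2006.

\bibitem{BBL08}
P.~Bouyer, E.~Brinksma, and K.~G. Larsen.
Optimal infinite scheduling for multi-priced timed automata.
\emph{Formal Methods in System Design}, 32:3--23, 2008.
Preliminary version in \emph{HSCC}, 2004.

\bibitem{BJM15}
P.~Bouyer, S.~Jaziri, and N.~Markey.
On the value problem in weighted timed games.
In \emph{CONCUR}, 2015.

\bibitem{BLMR06}
P.~Bouyer, K.~G. Larsen, N.~Markey, and J.~I. Rasmussen.
Almost optimal strategies in one clock priced timed games.
In \emph{FSTTCS}, 2006.

\bibitem{BCR14}
R.~Brenguier, F.~Cassez, and J.-F. Raskin.
Energy and mean-payoff timed games.
In \emph{HSCC}, 2014.

\bibitem{DQY11}
C.~Dang, Q.~Qi, and Y.~Ye.
Computational models and complexities of Tarski's fixed points.
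Technical report, Stanford University, 2011.

\bibitem{EM79}
A.~Ehrenfeucht and J.~Mycielski.
Positional strategies for mean payoff games.
\emph{International Journal of Game Theory}, 8(2):109--113, 1979.

\bibitem{EPRY20}
K.~Etessami, C.~Papadimitriou, A.~Rubinstein, and M.~Yannakakis.
Tarski's theorem, supermodular games, and the complexity of equilibria.
In \emph{ITCS}, 2020. arXiv:1909.03210.

\bibitem{FIS20}
J.~Fearnley, R.~Ibsen-Jensen, and R.~Savani.
One-clock priced timed games are PSPACE-hard.
In \emph{LICS}, 2020. arXiv:2001.04458.

\bibitem{GJKT16}
S.~Guha, M.~Jurdzi\'nski, S.~N. Krishna, and A.~Trivedi.
Mean-payoff games on timed automata.
In \emph{FSTTCS}, 2016. arXiv:1607.08480.

\bibitem{GO24}
Q.~Guilmant and J.~Ouaknine.
Inapproximability in weighted timed games.
In \emph{CONCUR}, 2024.

\bibitem{GOVW}
Q.~Guilmant, J.~Ouaknine, I.~Vialard, and A.~Wuttke.
(Un)decidability of two-clock weighted timed games.
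arXiv:2507.10550.

\bibitem{HIM13}
T.~D. Hansen, R.~Ibsen-Jensen, and P.~B. Miltersen.
A faster algorithm for solving one-clock priced timed games.
In \emph{CONCUR}, 2013. arXiv:1201.3498.

\bibitem{JT09}
M.~Jurdzi\'nski and A.~Trivedi.
Average-time games on timed automata.
arXiv:0910.2891, 2009.

\bibitem{Min67}
M.~L. Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{MPR22}
B.~Monmege, J.~Parreaux, and P.-A. Reynier.
Decidability of one-clock weighted timed games with arbitrary weights.
In \emph{CONCUR}, 2022. arXiv:2207.01608.

\bibitem{ZP96}
U.~Zwick and M.~Paterson.
The complexity of mean payoff games on graphs.
\emph{Theoretical Computer Science}, 158:343--359, 1996.

\end{thebibliography}

\newpage
\appendix

\section{Proof of Proposition~\ref{prop:sweep}}

Fix a generic $\lambda$ and a vector $z$. We first attach a finite system
of equations to each cell.

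A \emph{system} is a finite set of nodes, each with an owner and a set of
\emph{options}. An option is either an \emph{exit} with a real value, or
a weighted \emph{edge} to a node. Given a real vector $u$ indexed by the
nodes, the value of an edge is its weight plus $u$ at its target. An
option of $v$ is \emph{tight} if its value is $u_v$. The vector $u$ is a
\emph{solution} if every $u_v$ is the best value of an option of $v$.
Here and below, ``better'' means smaller at nodes of Min and larger at
nodes of Max.

For a cell $J$, the system $\Sigma_J$ has three nodes $\ell$, $\ell^+$
and $\ell^-$ for each location $\ell$ with $\{\ell\}\times J\subseteq S$.
\begin{itemize}
\item The node $\ell^+$ belongs to Min. It has an exit of value $M$ and
  an edge of weight $0$ to $\ell$.
\item The node $\ell^-$ belongs to Max. It has an exit of value $-M$ and
  an edge of weight $0$ to $\ell^+$. In a solution we thus have
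  $u_{\ell^-}=\CLIP(u_\ell)$.
\item The node $\ell$ belongs to the owner of the location. It has one
  option for each action $a$ that can be taken from $\ell$ in $J$. If $a$
  resets the clock, this is an exit of value
  $w(\ell,a)-\lambda+z(\delta(\ell,a))$. Otherwise it is an edge of
  weight $w(\ell,a)-\lambda$ to $\delta(\ell,a)^-$.
\end{itemize}
A simple cycle of $\Sigma_J$ contains $j$ actions for some $1\le j\le n$,
so its weight is an integer minus $j\lambda$. This is not zero, because
$\lambda$ is generic. Hence, for every vector $u$, \emph{the tight edges
form an acyclic graph}. We will often give some of the nodes $\ell$ an
extra \emph{waiting exit}.

\begin{lemma}
\label{lem:static}
Add waiting exits to $\Sigma_J$ so that every node has an option. The
resulting system has a unique solution. It is monotone in the values of
the exits, and it can be found with exponentially many additions and
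comparisons.
\end{lemma}

\begin{proof}
The equations define a monotone map of the vector $(u_{\ell^-})_\ell$
that preserves the box with sides $[-M,M]$. So a solution exists.

Let $u$ and $u'$ be solutions for two choices of exit values, where those
for $u'$ are at least those for $u$. Suppose that
$\Delta=\max_v(u_v-u'_v)$ is positive, and let $v$ attain it. If $v$
belongs to Max, take an option that is tight for $u$. Otherwise take one
that is tight for $u'$. In both cases its value is at least $u_v$ under
$u$, and at most $u'_v$ under $u'$. So it is an edge, its target attains
$\Delta$, and it is tight for $u$. Repeating this gives a cycle of tight
edges, which is impossible. This proves monotonicity and uniqueness.

To find the solution, enumerate the ways of selecting one option at each
node without forming a cycle. For each, compute the vector that makes the
selected options tight, and test whether it is a solution. \qed
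\end{proof}

\subsubsection{Construction of $U$.}
We process the cells from right to left. For a point cell $\{c\}$, give
$\ell$ a waiting exit of value $\lim_{x\downarrow c}U(\ell,x)$ if $\ell$
has states just after $c$. Let $U(\ell,c)$ be the entry for $\ell$ in the
solution. For an open cell $J=(c,c')$, give $\ell$ a waiting exit of
value $U(\ell,c')$ if $(\ell,c')\in S$, and let $u(c')$ be the solution.
Lemma~\ref{lem:static} applies in both cases, because every state has a
transition.

We now extend $u$ leftwards to a continuous, piecewise affine function on
$[c,c']$, and we put $U(\ell,x)=u_\ell(x)$ for $x\in J$. The extension
maintains the following invariant, which holds at $c'$:
\begin{quote}
$(*)$ No option of a node $v$ in $\Sigma_J$ is strictly better than
$u_v(x)$, and every node $\ell^+$ and $\ell^-$ has a tight option.
\end{quote}

Suppose that $u$ is defined on $[\tau,c']$, where $\tau>c$. The
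\emph{candidates} of a node are its options in $\Sigma_J$ that are tight
at $\tau$. A node $\ell$ also has the candidate \emph{wait}. We give
candidates and nodes \emph{keys}, which are pairs ordered
lexicographically. The candidate \emph{wait} at $\ell$ has key
$(r(\ell),0)$, an exit has key $(0,0)$, and an edge to $v'$ has key
$\kappa(v')+(0,1)$. The key $\kappa(v)$ of a node is the best key of its
candidates. This is well defined, because the tight edges are acyclic.
For each node we fix a \emph{chosen} candidate that attains its key.

Let $\sigma(v)$ be the first component of $\kappa(v)$, and put
\[
u_v(\tau-h)=u_v(\tau)+\sigma(v)\cdot h .
\]
As $h$ grows, exits keep their values, and the value of an edge to $v'$
changes with slope $\sigma(v')$. So no option that is tight at $\tau$
becomes strictly better than $u_v$, and a chosen option stays tight.
Hence $(*)$ holds for small $h>0$. Let $\tau'\ge c$ be least such that
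$(*)$ holds on $[\tau',\tau]$. We call this interval a \emph{piece}. If
$\tau'>c$, we repeat the step from $\tau'$. Every slope $\sigma(v)$ is a
rate or zero, which gives property~1.

\subsubsection{Number of Pieces.}
Let $\kappa$ and $\kappa'$ be the keys of the nodes at $\tau$ and at
$\tau'>c$. Every candidate chosen at $\tau$ is still a candidate at
$\tau'$. Moreover, some node $v$ has an option that is tight at $\tau'$
and whose slope on the piece is strictly better than $\sigma(v)$. If
$\kappa'=\kappa$, the key of this option would be strictly better than
$\kappa'(v)$. So $\kappa'\ne\kappa$.

Let $\theta$ be the least key for which the sets $\kappa^{-1}(\theta)$
and $\kappa'^{-1}(\theta)$ differ. Then $\kappa$ and $\kappa'$ agree at
every node where one of them is below $\theta$. We make two observations.
\begin{itemize}
\item Let $v$ belong to Min and have $\kappa(v)=\theta$. If its chosen
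  candidate is an edge, then the target has a key below $\theta$ at
  $\tau$, and this key is unchanged at $\tau'$. In every case that
  candidate has key $\theta$ at $\tau'$. So $\kappa'(v)\le\theta$, and
  hence $\kappa'(v)=\theta$.
\item Let $v$ belong to Max and have $\kappa'(v)=\theta$. The candidate
  chosen at $\tau$ has key at most $\theta$ at $\tau'$. If it is an edge,
  then its target has a key below $\theta$ at $\tau'$, and hence the same
  key at $\tau$. So $\kappa(v)\le\theta$, and hence $\kappa(v)=\theta$.
\end{itemize}
For each key, count the nodes of Min with that key and subtract the
number of nodes of Max with that key. From $\tau$ to $\tau'$ this count
is unchanged for keys below $\theta$, and it strictly increases for
$\theta$. The vector of counts thus increases lexicographically, and no
function $\kappa$ occurs twice. There are at most $3n(n+1)$ keys, so $J$
has at most $(3n(n+1))^{3n}$ pieces.

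The length of a piece is the minimum of $\tau-c$ and of some quotients,
each of which is a difference of two values divided by a difference of
two slopes. Together with Lemma~\ref{lem:static}, this gives property~3.

\subsubsection{Monotonicity.}
Let $x<x'$ lie in one piece. By $(*)$ and the definition of $\sigma$, the
vector $u(x)$ is the solution of $\Sigma_J$ with a waiting exit of value
$u_\ell(x')+r(\ell)(x'-x)$ at every node $\ell$. Given $z\le z'$, cut
each open cell at the endpoints of the pieces of both constructions.
Property~2 follows by applying Lemma~\ref{lem:static} from right to left.

\subsubsection{Optimality Equations.}
Let $\ell$ belong to Min; the case of Max is symmetric. Write $f_a(x)$
for the value at clock value $x$ of the option of $\ell$ given by the
action $a$, and put $\psi(x)=U(\ell,x)+r(\ell)x$. The value at the node
$\delta(\ell,a)^-$ is always the truncation of the value at
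$\delta(\ell,a)$. So~\eqref{eq:opt} states that
\[
\psi(x)=\inf\{\,r(\ell)x'+f_a(x')\;:\;x'\ge x
\text{ and $a$ can be taken at }(\ell,x')\,\}.
\]
The function $\psi$ is non-decreasing. This holds on pieces because
$\sigma(\ell)\le r(\ell)$, and at the ends of cells because of the
waiting exits. Also $U(\ell,x')\le f_a(x')$. So $\psi(x)$ is at most the
infimum.

For the converse, move to the right from $x$. Cross a piece if its chosen
candidate at $\ell$ is \emph{wait}, and pass from one cell to the next if
the waiting exit is tight. The function $\psi$ is constant along the way.
There are finitely many pieces, and waiting is impossible at $k$, so we
eventually stop. The option of some action $a$ is then tight, either at a
state $(\ell,x')$ with $x'\ge x$, or in the limit at an end of an open
cell. In the first case $a$ attains $\psi(x)$. In the second case it
comes arbitrarily close, since $f_a$ extends continuously to the ends of
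the cell. \qed

\section{Proof of Proposition~\ref{prop:powering}}

A \emph{monotone straight-line program} is a sequence of commands, each
of which assigns to a variable the maximum of some sums of variables and
of the constants $0$ and $1$. Balaji et al.~\cite{BKNPS19} prove that the
following problem is EXPTIME-complete. Given such a program, initial
values in $\mathbb N$, a number $H$ in binary and two variables $x$ and
$y$, decide whether $x\ge y$ after $H$ executions of the program.

Introduce variables that hold $0$ and $1$. Using auxiliary variables,
split the program into commands of the forms $u\leftarrow v+v'$ and
$u\leftarrow\max\{v,v'\}$. For every variable $u$ add a variable $\bar u$
that holds $-u$. It is maintained by the mirrored commands
$\bar u\leftarrow\bar v+\bar v'$ and
$\bar u\leftarrow\min\{\bar v,\bar v'\}$. Let $K$ be the resulting number
of commands.

Take $K$ copies of all variables, indexed modulo $K$. Let $\Psi$ be the
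map that, simultaneously for $j=1,\dots,K$, computes copy $j$ by applying
the $j$-th command to copy $j-1$. Add a new first coordinate, which
$\Psi$ sets to $y+\bar x$, read from copy $0$. After adding the variable
that holds $0$ where necessary, every coordinate of $\Psi$ has the form
$g_i+h_i$.

Start with the initial values in copy $0$ and zeros elsewhere. After $KH$
steps copy $0$ holds the result of $H$ executions. After $N=KH+1$ steps
the first coordinate is therefore the final value of $y-x$. The map
$\Psi$ is positively homogeneous. So the sign of this coordinate is
unchanged if we replace $\Psi$ by $\Phi=\Psi/4$ and scale the initial
vector into $[-1,1]^m$. \qed

\section{Proof of Proposition~\ref{prop:iterate}}

Note that $\Phi$ maps $[-1,1]^m$ into itself. We use downward induction
on $j$. Put $\tau=36j+24$, and substitute $x'=\tau+u$ in~\eqref{eq:X}.
This gives
\[
X_i(36j+\xi)=\xi-24+\sup_u\,\max\{D_i(\tau+u)-u,\ Q(u)\},
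\]
where $u$ ranges over $[\xi-24,\ T-\tau]$ and
\[
Q(u)=\min\{2-5\,\DIST(u),\ 36+Y_i(\tau+u),\ -12+Z_i(\tau+u)\}-u.
\]
We must show that the supremum is $\Phi^{N-j}(y^0)_i$. We use two facts.
\begin{enumerate}
\item[(a)] The function $D_i(\tau+u)-u$ is increasing. Its maximum, at
  $u=T-\tau=36(N-j)-4$, is $y^0_i-36(N-j)$.
\item[(b)] If $u\ge-28$ and $|u|\ge4$ then $Q(u)\le-2$. Indeed,
  $2-5\,\DIST(u)-u$ equals $-178-6u$ on $[-28,-18]$, equals $2+4u$ on
  $[-18,-4]$, and is at most $2-u$ for $u\ge4$.
\end{enumerate}
For $j=N$ we have $u\le-4$, so the supremum is $y^0_i$, as required.

Let $j<N$. Put $y=\Phi^{N-j-1}(y^0)$, $g=g_i(y)$ and $h=h_i(y)$, so that
$g,h\in[-1,1]$. Let $|u|\le4$. In~\eqref{eq:Y} and~\eqref{eq:Z}, at
$x=\tau+u$, substitute $x'=36(j+1)+v$. The variable $v$ ranges over
$[u-12,\ T-36(j+1)]$, which contains $[-4,4]$ and lies to the right of
$-17$. Minima and maxima commute with adding a constant. So for $|v|\le4$
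the induction hypothesis gives
\[
24+g_i(X(x'))=g+v,\qquad 24+h_i(X(x'))=h+v.
\]
For $-17\le v\le1$ we have $P_Y(x')=5v$ and $P_Z(x')=-3v$. For all $v$ we
have $P_Y(x')\le5$ and $P_Z(x')\ge-3$.

Equation~\eqref{eq:Y} becomes
\[
36+Y_i(\tau+u)=3u+\sup_v\big[-3v+\min\{P_Y(x'),\ 24+g_i(X(x'))\}\big].
\]
The bracket is at most $2v$ for $v\le g/4$, at most $g-2v$ for
$g/4\le v\le4$, and at most $-7$ for $v\ge4$. It equals $g/2$ at $v=g/4$.
Hence $36+Y_i(\tau+u)=g/2+3u$.

Equation~\eqref{eq:Z} becomes
\[
-12+Z_i(\tau+u)=-u+\inf_v\big[v+\max\{P_Z(x'),\ 24+h_i(X(x'))\}\big].
\]
The bracket is at least $-2v$ for $v\le-h/4$, at least $h+2v$ for
$-h/4\le v\le4$, and at least $1$ for $v\ge4$. It equals $h/2$ at
$v=-h/4$. Hence $-12+Z_i(\tau+u)=h/2-u$.

For $|u|\le4$ we conclude that
\[
Q(u)=\min\{2-5|u|-u,\ g/2+2u,\ h/2-2u\}\le(g+h)/4 .
\]
Equality holds at $u=(h-g)/8$, because there $|u|\le1/4$ and the first
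term is at least $1/2$. Since $(g+h)/4\ge-1/2$, facts (a) and (b) show
that the supremum is $(g+h)/4=\Phi(y)_i$. This completes the induction.
Finally, $V(\ell_0,0)=24+X_1(0)=\Phi^N(y^0)_1$. \qed

\section{Proof of Proposition~\ref{prop:compile}}
\label{app:compile}

The clocks are $x$ and $y$, and $k=6$. Between instructions one clock
holds the register $a$ and the other is zero. We describe the case
$(x,y)=(a,0)$. The automaton also contains a copy of everything with the
clocks exchanged. The states of a location are the valuations with which
it is occupied in the description below, as $a$ ranges over $[0,3]$. They
form a zone, and each of them has a transition. The \emph{net price} of a
run is its price minus its number of transitions.

\subsubsection{Payments.}
A \emph{loop} consists of two locations, with rates $r_1,r_2\in\{0,1\}$.
The first waits until $x=3$ and resets $x$, which gives $(0,3-a)$. The
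second waits until $y=3$ and resets $y$, which gives $(a,0)$ again. A
loop offers no choice and lasts three time units. Its net price is
$r_1(3-a)+r_2a-2$, that is, one of
\[
1-a,\qquad a-2,\qquad 1,\qquad -2.
\]
Every $ia+j$ with $i,j\in\Int$ is the net price of a non-empty sequence
of loops. This implements payments. In the other instructions it is now
enough to obtain the right net price up to an integer constant on each
branch. We cancel that constant by appending a non-empty sequence of
loops.

\subsubsection{Choices and Restarts.}
A choice is a location of the given player, all of whose states have
$y=0$. A restart resets both clocks without delay, waits at rate $0$
until $x=1$, and resets $y$.

\subsubsection{Bids.}
Min waits in a location of rate $1$ until a moment of her choice, when
$y=d\le3$. Without a reset, the play moves to a location of Max of rate
$0$. There he waits until a moment of his choice, when $y=b\in[d,3]$. The
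clocks are now $(a+b,b)$, and the price so far is $d$. For \emph{take} he
resets $x$, which gives $(0,b)$, and the play continues in the copy with
the clocks exchanged. For \emph{keep} he resets nothing and moves to a
chain of three locations of rate $0$. The first waits until $y=3$ and
resets $y$, which gives $(a+3,0)$. The second waits until $x=6$ and
resets $x$, which gives $(0,3-a)$. The third waits until $y=3$ and resets
$y$, which gives $(a,0)$.

For the bid with the players exchanged, Max waits first, at rate $0$, and
then Min waits at rate $1$. The price so far is $b-d$. After \emph{take}
we append loops that pay $-b$. After \emph{keep} we give the first
location of the chain rate $1$, which makes the price $3-d$. In both
cases the net price is $-d$ up to a constant. \qed

\end{document}
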